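\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.0in]{geometry}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Wireless Caching Under Mixed Traffic:\\ A Short Proof of Order-Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the cache-aided degraded Gaussian broadcast channel in which every user wants a library file and a private, uncacheable message.
Joudeh, Lampiris, Elia and Caire determined the optimal delivery time of this network within a factor of $2.01$, in the generalized degrees of freedom limit.
Their converse imports the factor from the shared-link analysis of Yu, Maddah-Ali and Avestimehr, which passes through a family of linear bounds, its corner points, and a case analysis that is partly numerical.
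We give a short, self-contained proof of the same theorem, for all system parameters and arbitrary coded placement.
The gap analysis is replaced by the choice of one extremal index and one application of the arithmetic--geometric mean inequality.
Achievability follows from a rank bound and an explicit power allocation, which cover all demands and cache sizes together.
The factor obtained is $\sup_{z>0}(1-e^{-z})(1+\sqrt{1+z^{-2}})$, which is less than $2.00884$.
\end{abstract}

\section{Introduction}
Receiver caches allow a single transmission to serve several users who want different files.
Maddah-Ali and Niesen \cite{MN} quantified this gain for a noiseless shared link.
Yu, Maddah-Ali and Avestimehr then removed the transmissions that become redundant when demands repeat \cite{YMA18}, and proved that no scheme improves on the resulting load by more than a factor of $2.00884$ \cite{YMA19}.

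\subsection{Wireless caching with mixed traffic}
In a wireless network, users have unequal channel strengths, and cacheable content competes with traffic that is created only at delivery time.
Joudeh, Lampiris, Elia and Caire \cite{JLEC} captured both features using a degraded Gaussian broadcast channel (GBC).
Their main theorem gives an explicit trade-off between the \emph{generalized normalized delivery time} (GNDT) of the files and the \emph{generalized degrees of freedom} (GDoF) of the uncacheable messages, and shows that it is optimal within a factor of $2.01$.

Much of the work behind this factor lies in \cite{YMA19}.
There, entropy inequalities are combined into a parametrized family of linear bounds, and the corner points of the envelope of this family are compared with the achievable load.
The comparison \cite[App.~C]{YMA19} has three cases.
One is a finite check over integer triples with entries up to $81$, and another rests on two numerically verified inequalities.
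Our aim is to prove the theorem of \cite{JLEC} without these steps and with no loss in the constant.

\subsection{Adopted approach}
The following informal calculation shows why a factor near $2$ should be expected.
Let each cache hold a fraction $\mu$ of the library, and let users and files be plentiful.
Reveal the caches and the requested files one user at a time.
If $k$ caches disclosed at most a fraction $k\mu$ of the $k$-th file, then the transmitter would have to supply at least
\begin{equation}
\label{eq:intro}
\sum_{k\geq 1}(1-k\mu)^{+}\geq \frac12\Big(\frac1\mu-1\Big)
\end{equation}
files, while a load of $1/\mu-1$ is always achievable.

With coded placement, a cache may disclose more than $\mu$ of a file once other files are known.
However, it can do so only if it disclosed less about those other files.
We look at the step at which the disclosure per cache is largest, and let a single number $x$ measure the shortfall relative to that step.
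The loss in \eqref{eq:intro} is then linear in $x$, and the shortfall brings a gain that is quadratic in $x$.
The arithmetic--geometric mean (AM--GM) inequality balances the two.

\subsection{Overview of contributions and related works}
We prove \cite[Thm.~1]{JLEC} in full, including the sharper constant $2.00884$ given in its footnote.
The only external tools are textbook information inequalities and the superposition coding theorem for the GBC.
There are two simplifications.
\begin{itemize}
\item In the converse, Lemma \ref{lem:gap} goes directly from the entropy inequalities to the multiplicative gap.
It needs no family of linear bounds, no corner points, and no distinction between small and large libraries.
This lemma is our main contribution.
\item In the achievability proof, the coded content forms one bit string, of which each user needs only a prefix.
This removes the multicast GDoF region and its Fourier--Motzkin derivation \cite[Sec.~4, App.~A]{JLEC}.
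It also removes the separate arguments for non-integer cache parameters and for general demand patterns \cite[Apps.~B, C]{JLEC}.
\end{itemize}

\textbf{Related works:}
The other ingredients are known, and we reprove them for completeness.
The placement and the XOR messages are from \cite{MN}.
Superposition of such messages appears in \cite{AG,LZSE,JLEC}, and our power allocation adapts the explicit one of Lampiris et al.\ \cite{LZSE}.
The rank bound for the full set of XORs is due to \cite{YMA18}, and was extended to linear demands in \cite{WSJTC}.
We derive it by a standard change of basis in the exterior algebra over $\mathbb{F}_2$.\footnote{The recent preprint \cite{Tun}, whose text we have not been able to consult, relates the scheme of \cite{YMA18} to Reed--Muller codes. We claim no priority for the polynomial viewpoint.}
Both properties of the load in Lemma \ref{lem:load} are found in \cite{YMA18,YMA19}.

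On the converse side, the chain-rule argument in Section \ref{sec:channel} condenses that of \cite{JLEC}, and has earlier forms in \cite{YMA19,WSW,SWY}.
The averaging over users and files in Lemma \ref{lem:memory} is that of \cite{YMA19}, and is a form of Han's inequality \cite{Han}.
Two expressions in our gap analysis also have counterparts in \cite{YMA19}.
For integer $v$ and $x$, the relations \eqref{eq:gain} and \eqref{eq:loss} describe the corner points used there, and the function that defines our constant occurs in one of the numerically verified inequalities.
Other converses give the larger factors $4$ \cite{GR} and $2.315$ \cite{WSW} for the shared link, and about $4$ for the GBC without uncacheable messages \cite{LZSE}.

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, $[m:n]=\{m,\ldots,n\}$ and $(a)^{+}=\max\{a,0\}$, and we set $\binom{n}{k}=0$ for $n<k$.
For a permutation $\pi$, the tuple $(U_{\pi(1)},\ldots,U_{\pi(k)})$ is written $U_{\pi[k]}$, and is empty for $k=0$.
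The logarithms $\log$ and $\ln$ have bases $2$ and $e$.

\section{Problem Setting}
We use the model of \cite{JLEC}.
A transmitter serves $K$ users from a library of $N$ files.
Every user can cache the equivalent of $M\in[0,N]$ files, and we put $\mu=M/N$.

\subsection{Physical channel}
At time $t\in[T]$, user $k$ observes
\begin{equation}
Y_k(t)=h_kX(t)+Z_k(t),
\end{equation}
where $Z_k$ is white complex Gaussian noise of unit variance, and every codeword $X^T$ obeys $\sum_{t}|X(t)|^2\leq T$.
The gains are fixed, with $|h_k|^2=P^{\alpha_k}$, $P>1$ and $0<\alpha_1\leq\cdots\leq\alpha_K=1$.

\subsection{Codes, rates and delay}
The files $F_1,\ldots,F_N$ have $B$ bits each, and the uncacheable message $W_k$ of user $k$ has $TR_k$ bits.
All files and messages are uniform and mutually independent.\footnote{We suppress the rounding of bit lengths. In the scheme, sub-file sizes are rounded down and the $O(1)$ leftover bits are added to the first layer, at no cost in rate. In the converse, rounding changes $\mu$ and the rates by $o(1)$, and the bounds are continuous in these quantities.}
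The cache $U_k$ is an arbitrary function of the library with at most $MB$ bits.
After the caches are filled, a demand tuple $\mathbf{d}\in[N]^K$ is announced to all parties.
The codeword is a function of $\mathbf{d}$, the files and the messages, and user $k$ estimates $(F_{d_k},W_k)$ from $(\mathbf{d},Y_k^T,U_k)$.

The delay is $\mathcal{T}=T/B$.
A pair $(\mathcal{T},\mathbf{R})$, with $\mathbf{R}=(R_1,\ldots,R_K)$, is achievable if there are codes whose error probability, maximized over users and demands, vanishes as $T\to\infty$.

\subsection{GDoF and GNDT}
A GNDT $\tau$ and a GDoF tuple $\mathbf{r}=(r_1,\ldots,r_K)$ are achievable if there are achievable pairs $(\mathcal{T}(P),\mathbf{R}(P))$ with
\begin{equation}
\mathcal{T}(P)\log(1+P)\to\tau
\quad\text{and}\quad
\frac{R_k(P)}{\log(1+P)}\to r_k,\ \ k\in[K],
\end{equation}
as $P\to\infty$.
The infimum of such $\tau$ is denoted by $\tau^{\star}(\mathbf{r};\mu,\bm{\alpha})$.
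We call $\mathbf{r}\in\mathbb{R}_{+}^K$ \emph{feasible} if $\sum_{i\in[k]}r_i\leq\alpha_k$ for every $k\in[K]$.

\section{Main Result and Insights}
We first name the quantities that enter the theorem.

\begin{definition}
For $k\in[K]$ and $m\in[0:K]$, let
\begin{equation}
\label{eq:ell}
\ell_k(m)\triangleq\frac{\binom{K}{m+1}-\binom{K-\min\{k,N\}}{m+1}}{\binom{K}{m}},
\end{equation}
and let $L_k$ be the value at $K\mu$ of the lower convex envelope of the points $(m,\ell_k(m))$.
For feasible $\mathbf{r}$, put
\begin{equation}
\tau^{\mathrm{ub}}(\mathbf{r};\mu,\bm{\alpha})\triangleq\max_{k\in[K]}\frac{L_k}{\alpha_k-\sum_{i\in[k]}r_i},
\end{equation}
with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$.
Finally, let
\begin{equation}
\label{eq:kappa}
\kappa\triangleq\sup_{z>0}\Phi(z),\qquad \Phi(z)\triangleq(1-e^{-z})\big(1+\sqrt{1+z^{-2}}\big).
\end{equation}
\end{definition}

\begin{theorem}[Joudeh, Lampiris, Elia and Caire \cite{JLEC}]
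\label{thm:main}
For all $K$, $N$, $\mu$, $\bm{\alpha}$ and feasible $\mathbf{r}$, the GNDT $\tau^{\mathrm{ub}}(\mathbf{r};\mu,\bm{\alpha})$ is achievable together with $\mathbf{r}$ whenever it is finite, and
\begin{equation}
\label{eq:main}
\frac{1}{\kappa}\,\tau^{\mathrm{ub}}(\mathbf{r};\mu,\bm{\alpha})\leq\tau^{\star}(\mathbf{r};\mu,\bm{\alpha})\leq\tau^{\mathrm{ub}}(\mathbf{r};\mu,\bm{\alpha}).
\end{equation}
The constant satisfies $\kappa\leq 2.01$, and more precisely $\kappa<2.00884$.
\end{theorem}

Section \ref{sec:ach} proves achievability, and Section \ref{sec:conv} proves the converse.
The bounds on $\kappa$ are one-variable calculus, and are given in Appendix \ref{app:kappa}.
Before the proofs, we record what they require of $L_k$ and of $\kappa$.

\subsection{The load of the $k$ weakest users}
The number $L_k$ will be the amount of coded content, in files, that suffices for users $1,\ldots,k$.
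It is easiest to handle when read as a sum of probabilities.

\begin{lemma}
\label{lem:load}
Each sequence $\ell_k(\cdot)$ is convex, so $L_k$ is its linear interpolation at $K\mu$.
Moreover,
\begin{equation}
\label{eq:dec}
L_k\leq\sum_{i=1}^{\min\{k,N\}}(1-\mu)^i.
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\min\{k,N\}$.
The numerator in \eqref{eq:ell} counts the $(m+1)$-subsets of $[K]$ that meet $[J]$.
Sorting them by their smallest element gives
\begin{equation}
\label{eq:prob}
\ell_k(m)=\sum_{i=1}^{J}\frac{\binom{K-i}{m}}{\binom{K}{m}}=\sum_{i=1}^{J}\frac{\binom{K-m}{i}}{\binom{K}{i}}.
\end{equation}
Hence $\ell_k(m)-\ell_k(m+1)=\sum_{i=1}^{J}\binom{K-m-1}{i-1}/\binom{K}{i}$ is non-increasing in $m$, which is convexity.

The $i$-th term in \eqref{eq:prob} is the probability that a uniform $m$-subset of $[K]$ misses $[i]$.
Let $\mathcal{A}$ contain each element of $[K]$ independently with probability $\mu$.
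Then $\mathcal{A}$ is uniform given its size, and $\mathbb{E}|\mathcal{A}|=K\mu$.
Jensen's inequality yields $L_k\leq\mathbb{E}\,\ell_k(|\mathcal{A}|)=\sum_{i=1}^{J}(1-\mu)^i$.
\end{proof}

We also see from \eqref{eq:prob} that $1-\mu=L_1\leq L_2\leq\cdots\leq L_K$.

\subsection{The multiplicative factor}
Letting $z\to\infty$ in \eqref{eq:kappa} shows that $\kappa\geq2$.
For $z>0$ and $p=1-e^{-z}$, the definition gives $\kappa-p\geq p\sqrt{1+z^{-2}}$.
Squaring and rearranging, we obtain
\begin{equation}
\label{eq:quad}
p+\frac{p^2}{2\kappa z^2}\leq\frac{\kappa}{2}.
\end{equation}
The converse uses no other property of $\kappa$.

\section{Achievability}
\label{sec:ach}
We build a bit string whose first $BL_k$ bits suffice for user $k$, and send it in superposed layers.

\subsection{Cache placement}
Write $K\mu=\lambda\lfloor K\mu\rfloor+(1-\lambda)\lceil K\mu\rceil$ with $\lambda\in[0,1]$.
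Cut each file into a part of $\lambda B$ bits with parameter $m=\lfloor K\mu\rfloor$, and a part of $(1-\lambda)B$ bits with parameter $m=\lceil K\mu\rceil$.
A part of $F_n$ with parameter $m$ is cut into equal sub-files $F_n^{\mathcal{A}}$, indexed by the $m$-subsets $\mathcal{A}$ of $[K]$.
User $k$ stores those with $k\in\mathcal{A}$.
This is a fraction $m/K$ of the part, so each cache holds $MB$ bits.

\subsection{Coded multicast messages}
Fix any demand tuple $\mathbf{d}$.
For each part and each $(m+1)$-subset $\mathcal{S}$ of $[K]$, let
\begin{equation}
C_{\mathcal{S}}=\bigoplus_{i\in\mathcal{S}}F_{d_i}^{\mathcal{S}\setminus\{i\}}.
\end{equation}
If $k\in\mathcal{S}$, then user $k$ has cached every term with $i\neq k$, and so obtains $F_{d_k}^{\mathcal{S}\setminus\{k\}}$ from $C_{\mathcal{S}}$.
Thus $U_k$ and the messages $C_{\mathcal{S}}$ with $k\in\mathcal{S}$ determine $F_{d_k}$.

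\begin{lemma}
\label{lem:rank}
Fix $m$, and regard each sub-file as one variable over $\mathbb{F}_2$.
For every $k\in[K]$, the linear forms $C_{\mathcal{S}}$ with $\mathcal{S}\cap[k]\neq\emptyset$ have rank at most $\binom{K}{m}\ell_k(m)$.
\end{lemma}

\begin{proof}
For $k\leq N$, this is the number of forms.
For $k>N$, we bound the rank of all the forms together.
Work in the ring $\mathbb{F}_2[\xi_1,\ldots,\xi_K]/(\xi_1^2,\ldots,\xi_K^2)$, which has the monomials $\xi^{\mathcal{S}}=\prod_{i\in\mathcal{S}}\xi_i$ as a basis.
Comparing coefficients shows that
\begin{equation}
\label{eq:wedge}
\sum_{|\mathcal{S}|=m+1}C_{\mathcal{S}}\,\xi^{\mathcal{S}}=\sum_{n=1}^{N}g_n\sum_{|\mathcal{A}|=m}F_n^{\mathcal{A}}\,\xi^{\mathcal{A}},
\qquad\text{where } g_n=\sum_{i:\,d_i=n}\xi_i.
\end{equation}
Choose a basis $\zeta_1,\ldots,\zeta_K$ of the span of $\xi_1,\ldots,\xi_K$ such that every $g_n$ lies in the span of $\zeta_1,\ldots,\zeta_N$.
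In characteristic $2$ we have $\zeta_i^2=0$.
Hence, whatever the values of the sub-files, \eqref{eq:wedge} is a linear combination of the products $\prod_{i\in\mathcal{S}}\zeta_i$ with $|\mathcal{S}|=m+1$ and $\mathcal{S}\cap[N]\neq\emptyset$.
The linear map from the sub-files to the tuple $(C_{\mathcal{S}})$ therefore has rank at most $\binom{K}{m+1}-\binom{K-N}{m+1}$.
\end{proof}

Every bit of every $C_{\mathcal{S}}$ is a linear form in the bits of the library.
Let $V_k$ be the span of these forms, over both parts and all $\mathcal{S}$ that meet $[k]$.
Then $V_1\subseteq\cdots\subseteq V_K$.
Applying Lemma \ref{lem:rank} to each bit position, and then Lemma \ref{lem:load}, we get
\begin{equation}
\dim V_k\leq\lambda B\,\ell_k(\lfloor K\mu\rfloor)+(1-\lambda)B\,\ell_k(\lceil K\mu\rceil)=BL_k.
\end{equation}
Take a basis of $V_1$, extend it to a basis of $V_2$, and continue up to $V_K$.
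This choice depends only on $\mathbf{d}$, so it is known to all users.
List the values of the basis forms in order, and pad with zeros to length $BL_K$.
The first $BL_k$ bits of this string determine every form in $V_k$, and so let user $k$ recover $F_{d_k}$.

\subsection{Transmission}
We use the superposition coding theorem \cite[Ch.~5]{EK} in the following form.
Let $K$ layers have powers $q_k\geq0$ with $\sum_kq_k<1$, and let the rate of each layer $k$ be either zero or less than
\begin{equation}
\label{eq:sc}
\log\bigg(1+\frac{P^{\alpha_k}q_k}{1+P^{\alpha_k}\sum_{j>k}q_j}\bigg).
\end{equation}
Then, with random Gaussian codebooks, every user $k$ decodes layers $1,\ldots,k$ with vanishing error probability.\footnote{Averaged over the codebooks, the error probability is the same for all values of the layer contents, with a violation of the power constraint counted as an error. The contents therefore need not be uniform, and one choice of codebooks serves all of the finitely many demand tuples.}

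Let layer $k$ carry $W_k$ and the bits in positions $BL_{k-1}+1,\ldots,BL_k$ of the string, where $L_0=0$.
Suppose that $\mu<1$ and that $\tau=\tau^{\mathrm{ub}}(\mathbf{r};\mu,\bm{\alpha})$ is finite, so that $0<\tau<\infty$.
Set
\begin{equation}
\beta_0=0,\qquad\beta_k=\sum_{i\in[k]}r_i+\frac{L_k}{\tau},\qquad q_k=P^{-\beta_{k-1}}-P^{-\beta_k}.
\end{equation}
We have $\beta_{k-1}\leq\beta_k\leq\alpha_k$, the second inequality by the definition of $\tau$.
The powers telescope, so their sum is less than $1$, and \eqref{eq:sc} is at least
\begin{equation}
\label{eq:layer}
\log\frac{1+P^{\alpha_k-\beta_{k-1}}}{1+P^{\alpha_k-\beta_k}}\geq(\beta_k-\beta_{k-1})\log P-1.
\end{equation}
Now take $R_k=r_k\Lambda$ and $\mathcal{T}=\tau/\Lambda$, with $\Lambda=\log P-\sqrt{\log P}$.
Layer $k$ has rate $(\beta_k-\beta_{k-1})\Lambda$, which for large $P$ is either zero or below the right-hand side of \eqref{eq:layer}.
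Since $\Lambda/\log(1+P)\to1$, the pair $(\tau,\mathbf{r})$ is achievable.

If $\mu=1$, the string is empty.
The same layers, with $\beta_k=\sum_{i\in[k]}r_i$, then work for every $\mathcal{T}>0$, and $\mathcal{T}=\Lambda^{-2}$ achieves $\tau=0$.
This proves the upper bound in \eqref{eq:main}.

\section{Converse}
\label{sec:conv}
Fix $s\in[K]$, put $J=\min\{s,N\}$, and consider codes that achieve $(\mathcal{T},\mathbf{R})$.
We bound what the channel of user $s$ can carry, then what the caches can disclose, and then combine the two bounds.

\subsection{Bounding the contribution of the channel}
\label{sec:channel}
Let $\pi$ be a permutation of $[J]$, extended to $[s]$ by the identity, and let $\nu$ be a permutation of $[N]$.
Let user $\pi(k)$ demand file $\nu(k)$ for $k\in[J]$, and fix the other demands arbitrarily.
For $k\in[s]$, write $G_k=(W_{\pi(k)},F_{d_{\pi(k)}})$.

The output of user $\pi(k)\leq s$ can be simulated by scaling $Y_s^T$ and adding independent noise.
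Fano's inequality thus gives $H(G_k\mid Y_s^T,U_{\pi(k)})=o(T)$.
By data processing and the chain rule,
\begin{align}
T\log(1+P^{\alpha_s})
&\geq I\big(U_{\pi(1)},G_1,\ldots,U_{\pi(s)},G_s;Y_s^T\big)\nonumber\\
&\geq\sum_{k=1}^{s}I\big(G_k;Y_s^T\mid U_{\pi[k]},G_1,\ldots,G_{k-1}\big)\nonumber\\
&\geq T\sum_{k=1}^{s}R_k+\sum_{k=1}^{J}H\big(F_{\nu(k)}\mid U_{\pi[k]},F_{\nu[k-1]}\big)-o(T).
\label{eq:chain}
\end{align}
The last step uses the Fano bound and the independence of the messages from each other and from the library.
It also drops the non-negative file terms with $k>J$.

\subsection{Bounding the contribution of the caches}
Let $\mathbb{E}$ denote the average over all pairs $(\pi,\nu)$.
For $k\in[J]$, define $c_k$ by
\begin{equation}
\label{eq:ck}
1-kc_k=\frac1B\,\mathbb{E}\,H\big(F_{\nu(k)}\mid U_{\pi[k]},F_{\nu[k-1]}\big).
\end{equation}
Thus $c_k\in[0,1/k]$ is the fraction of the $k$-th file that is disclosed per cache.

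\begin{lemma}
\label{lem:memory}
For every $k\in[J]$,
\begin{equation}
\label{eq:memory}
c_1+\cdots+c_{k-1}+(N-k+1)\,c_k\leq M.
\end{equation}
\end{lemma}

\begin{proof}
Put $f(k,j)=\frac{1}{kB}\,\mathbb{E}\,H(U_{\pi[k]}\mid F_{\nu[j]})$ for $k\in[J]$ and $j\in[0:N]$.
Conditioning reduces entropy, and the averages are unchanged by relabelling users or files.
This has two consequences.

First, $\frac1B\,\mathbb{E}\,H(U_{\pi(i)}\mid U_{\pi[i-1]},F_{\nu[j]})$ is non-increasing in $i$.
Its mean over $i\in[k]$ is $f(k,j)$, so $f(k,j)$ is non-increasing in $k$.

Second, by the symmetry of mutual information and the independence of the files,
\[
f(k,j-1)-f(k,j)=\frac1k\Big(1-\frac1B\,\mathbb{E}\,H\big(F_{\nu(j)}\mid U_{\pi[k]},F_{\nu[j-1]}\big)\Big).
\]
This is non-decreasing in $j$, and equals $c_k$ at $j=k$.
Summing over $j\in[k:N]$ gives $f(k,k-1)\geq(N-k+1)c_k$.

Finally, $M\geq f(1,0)$, and $f(i,i-1)=c_i+f(i,i)\geq c_i+f(i+1,i)$ for $i<k$.
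Chaining these inequalities proves \eqref{eq:memory}.
\end{proof}

\subsection{Bounding the gap}
The next lemma is the central step. It concerns real numbers only.

\begin{lemma}
\label{lem:gap}
Let $J\in[N]$, $M\in[0,N]$ and $\mu=M/N$.
If $c_k\in[0,1/k]$ and \eqref{eq:memory} holds for all $k\in[J]$, then
\begin{equation}
D\triangleq\sum_{k=1}^{J}(1-\mu)^k
\quad\text{and}\quad
Q\triangleq\sum_{k=1}^{J}(1-kc_k)
\quad\text{satisfy}\quad D\leq\kappa Q.
\end{equation}
\end{lemma}

\begin{proof}
If $\mu=1$, then $D=0$.
If $\mu=0$, then all $c_k$ vanish and $Q=D$.
So let $0<\mu<1$, in which case $D<J$ and $D+1<1/\mu$.
Define
\[
v=\min\Big\{D+1,\frac1{c_1},\ldots,\frac1{c_J}\Big\},\qquad n=\lfloor v\rfloor,\qquad \delta_k=1-vc_k,\qquad x=\sum_{k=1}^{n}\delta_k.
\]
Then $1\leq v<1/\mu$, $n\leq J$ and $\delta_k\in[0,1]$.

\emph{The quadratic gain.}
We have
\[
2\sum_{k=1}^{n}\Big(1-\frac kv\Big)=v-1+\frac{(v-n)(n+1-v)}{v}\geq v-1
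\]
and
\[
x^2+x=\sum_{k=1}^{n}\delta_k\Big(1+\delta_k+2\sum_{i<k}\delta_i\Big)\leq2\sum_{k=1}^{n}k\delta_k.
\]
The terms of $Q$ are non-negative, and $1-kc_k=(1-k/v)+k\delta_k/v$.
Keeping the first $n$ terms gives
\begin{equation}
\label{eq:gain}
2Q\geq v-1+\frac{x^2+x}{v}.
\end{equation}

\emph{The linear loss.}
If $v=D+1$, then \eqref{eq:gain} gives $D\leq2Q$ and we are done.
Otherwise $v=1/c_j$ for some $j$, and $c_j\leq1/j$ implies $j\leq n$.
Multiplying \eqref{eq:memory} at $k=j$ by $v$, we obtain
\begin{equation}
\label{eq:loss}
Mv\geq\sum_{i<j}(1-\delta_i)+(N-j+1)\geq N-x.
\end{equation}
Put $p=1-(1-\mu)^N$.
Extending the geometric sum $D$ to $N$ terms and using \eqref{eq:loss},
\begin{equation}
\label{eq:D}
D\leq p\Big(\frac NM-1\Big)\leq p(v-1)+\frac{px}{M}.
\end{equation}

\emph{Balancing the two.}
Write $1-\mu=e^{-z/N}$, so that $p=1-e^{-z}$.
We have $p\leq M$ by Bernoulli's inequality.
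Also $M/\sqrt{1-\mu}=2N\sinh\frac{z}{2N}\geq z$, and $v<1/\mu$ gives $(v-1)/v\leq1-\mu\leq M^2/z^2$.
By these two facts and AM--GM,
\[
\frac{px}{M}=\frac pM\cdot\frac xv+\frac xv\cdot\frac{p(v-1)}{M}
\leq\frac xv+\frac{\kappa x^2}{2v}+\frac{p^2(v-1)^2}{2\kappa M^2v}
\leq\frac xv+\frac{\kappa x^2}{2v}+\frac{p^2(v-1)}{2\kappa z^2}.
\]
Substituting in \eqref{eq:D}, and using \eqref{eq:quad}, $\kappa\geq2$ and \eqref{eq:gain}, we conclude that
\[
D\leq\Big(p+\frac{p^2}{2\kappa z^2}\Big)(v-1)+\frac xv+\frac{\kappa x^2}{2v}
\leq\frac\kappa2\Big(v-1+\frac{x^2+x}{v}\Big)\leq\kappa Q.\qedhere
\]
\end{proof}

\subsection{Combining bounds}
Average \eqref{eq:chain} over $(\pi,\nu)$.
By \eqref{eq:ck}, the file terms add up to $BQ$.
Lemmas \ref{lem:memory} and \ref{lem:gap}, followed by \eqref{eq:dec}, give $Q\geq D/\kappa\geq L_s/\kappa$.
Dividing by $B$ and letting $T\to\infty$, we get
\begin{equation}
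\label{eq:finite}
L_s\leq\kappa\,\mathcal{T}\Big(\log(1+P^{\alpha_s})-\sum_{k\in[s]}R_k\Big).
\end{equation}
Letting $P\to\infty$ shows that every achievable $(\tau,\mathbf{r})$ satisfies $L_s\leq\kappa\tau\big(\alpha_s-\sum_{k\in[s]}r_k\big)$.
Since $s\in[K]$ was arbitrary, $\tau^{\mathrm{ub}}(\mathbf{r};\mu,\bm{\alpha})\leq\kappa\tau$.
In particular, no finite $\tau$ is achievable when $\tau^{\mathrm{ub}}$ is infinite.
This proves the lower bound in \eqref{eq:main}.

\begin{remark}\textbf{(Finite power and the shared link).}
The bound \eqref{eq:finite} holds for every $P$.
Moreover, replacing $Y_s^T$ in \eqref{eq:chain} by the message on a noiseless shared link, with $s=K$, shows that the worst-case load of that link is at least $L_K/\kappa$.
Thus the same argument proves the factor $2.00884$ for the peak rate in \cite[Thm.~1]{YMA19}.
\end{remark}

\section{Conclusion}
We have given a self-contained proof of the GNDT--GDoF characterization of \cite{JLEC}.
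For achievability, it is enough that the linear spaces needed by the $k$ weakest users are nested and have dimension at most $BL_k$.
For the converse, it is enough to apply the memory constraint \eqref{eq:memory} at the one index where $c_k$ is largest.
The constant matches that of \cite{YMA19,JLEC} to the precision stated there, and we do not address whether the true gap is smaller.

\appendix
\section*{Appendix}
\section{Evaluating the Constant}
\label{app:kappa}
The bound $2.01$ can be checked by hand.
The second subsection is needed only for the further digits.

\subsection{Proof that $\kappa\leq2.01$}
Let $p=1-e^{-z}$.
After isolating the square root and squaring, $\Phi(z)\leq2.01$ becomes $p^2/z^2\leq2.01\,(2.01-2p)=0.0201+4.02\,e^{-z}$.
For $z\leq1$ this holds because $p\leq z$ and $4/e>1$.
For $z\geq1$, it suffices to show that $g(z)=z^{-2}-4e^{-z}$ is at most $0.02$.

Since $g(1)<0$ and $g(z)\to0$ as $z\to\infty$, a positive supremum of $g$ on $[1,\infty)$ is attained at a critical point.
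There $e^z=2z^3$ and $g(z)=(z-2)/z^3$, so $z>2$.
The convex function $z-\ln(2z^3)$ is negative at $2$ and at $6$, because $e^2<16$ and $e^6<432$.
It therefore has no zero in $[2,6]$, and $z>6$.
As $(z-2)/z^3$ decreases for $z\geq3$, we obtain $g(z)\leq4/216<0.02$.

\subsection{Proof that $\kappa<2.00884$}
With $z=\sinh y$, we have $\Phi(z)=2(1-e^{-\sinh y})/(1-e^{-2y})$.
Since $3<\sinh2<4$, convexity gives $\sinh y\leq2y$ on $[0,2]$, and hence $\Phi(z)\leq2$ for $z\leq3$.

Next, $(\ln\Phi)'=1/a-1/b$, where
\[
a(z)=e^z-1\qquad\text{and}\qquad b(z)=z+z^3+z^2\sqrt{1+z^2}
\]
are increasing.
The function $(a-b)/z^3=e^zz^{-3}-z^{-3}-z^{-2}-1-\sqrt{1+z^{-2}}$ is increasing on $[3,\infty)$, term by term.
Direct evaluation gives
\[
a(6.17)<478,\qquad b(6.17)>479,\qquad b(6.18)<481.4<a(6.18)<482.
\]
So the maximum of $\Phi$ on $[3,\infty)$ is attained in $[6.17,6.18]$.
On that interval, $-(\ln\Phi)'\leq\frac1{479}-\frac1{482}<1.3\cdot10^{-5}$.
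Since $\Phi(6.18)<2.0088393$, it follows that
\[
\kappa\leq2.0088393\cdot\exp(1.3\cdot10^{-7})<2.00884.
\]

\end{document}
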